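\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\co}{{\mathcal O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\bar{\mathbb{Q}}}
\newcommand{\bi}{{\bf i}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{Ideal Class Groups by Specialization:\\ Simple Proofs of Levin's Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give simple proofs of Levin's specialization theorem for ideal class groups and of his theorem on quadratic fields arising from torsion in hyperelliptic Jacobians. For the latter we specialize at fractions that have one large prime in the denominator and lie close to a real branch point. This removes Hilbert's Irreducibility Theorem, the theorem of Dvornicich and Zannier, and Weil's Decomposition Theorem from the proof. The general theorem, which contains Hilbert's theorem, is deduced from it by a paragraph of linear algebra over $\Z$.
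\end{abstract}

\section{Introduction}

The aim of this paper is to simplify Levin's construction \cite{Lev} of number fields whose class groups have large $m$-rank\footnote{The $m$-rank $\rk_m G$ of a finite abelian group $G$ is the greatest $r$ for which $(\Z/m\Z)^r$ embeds in $G$.}. We prove both of his principal results at full strength. One is a specialization theorem for arbitrary varieties \cite[Th.~9]{Lev}, stated below as Theorem~\ref{main}. The other \cite[Th.~1]{Lev} concerns quadratic fields $k$, counted by their discriminants $d_k$.

\begin{theorem}[Levin]
\label{hyp}
Let $C/\Q$ be a nonsingular hyperelliptic curve of genus $g$ having a rational Weierstrass point, let $m>1$, and put $r=\rk_m\Jac(C)(\Q)_{\rm tors}$. Among the quadratic fields $k$ with $|d_k|<X$, there are $\gg X^{\frac{1}{2g+1}}/\log X$ imaginary fields with $\rk_m\Cl(k)\geq r$, and $\gg X^{\frac{1}{2g+1}}/\log X$ real fields with $\rk_m\Cl(k)\geq r-1$.
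\end{theorem}

The idea of our proof is as follows. Write $C$ as $y^2=f(x)$ with $\deg f=2g+1$. A torsion class gives a function $h$ whose divisor is divisible by $m$. We need many distinct quadratic fields $k=\Q(P)$ in which $h(P)$ generates the $m$-th power of an ideal, although neither of $\pm h(P)$ is an $m$-th power. We take $P$ with $x$-coordinate
\begin{equation*}
x_0=\frac{a}{M^3p},
\end{equation*}
where $M$ is fixed, $p$ is a large prime, and $x_0$ is within $1/p$ of a real root of $f$. This one choice settles both of the difficult points. First, $P$ is $p$-adically close to infinity, so an $m$-th root of $h(P)$ in $k$ would be the value of a Laurent series. Its trace or norm would then yield a bounded nonzero integer divisible by $p$. Second, $p$ divides $d_k$ and $|d_k|\ll p^{2g+1}$, so counting the fields amounts to counting primes.

Besides basic facts on curves and number fields, this proof uses only the prime number theorem for the progression $-1\bmod 2m$. There is no exceptional set: every large prime in the progression works. In Section~\ref{apps} we recover from the same argument the sharper count of Kulkarni and Levin \cite{KL}.

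\section{Overview of Previous Results}

The reduction of such problems to showing that certain numbers are not powers is classical; see Yamamoto \cite{Yam}. Levin \cite{Lev07,Lev} obtained the non-powers from Hilbert's Irreducibility Theorem, and proved Theorem~\ref{main} by bounding the degree of a radical extension built from units and ideal classes. The shortest earlier argument that we know is that of Gillibert and Levin \cite[Th.~2.4]{GL}, given for torsion in the Picard group (see also \cite{BG,GLs}). It uses the Kummer sequence in flat cohomology, taken modulo rational $S$-units, and a lemma on $m$-ranks in exact sequences that rests on the injectivity of free $\Z/m\Z$-modules. For Theorem~\ref{main} we keep their application of Hilbert's theorem, including the auxiliary field $L$, and replace the rest by Lemma~\ref{rank}. Hilbert's theorem cannot be avoided there, because its quantitative form over $\Q$ is part of the conclusion.

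The saving is greater for Theorem~\ref{hyp}. The earlier proofs of this theorem and its variants pass through a general specialization theorem and a separate theorem on distinct fields in fibers. Table~\ref{tab} lists their ingredients and our replacements.

\begin{table}[ht]
\centering
\caption{Ingredients in proofs of Theorem~\ref{hyp}.}
\label{tab}
\smallskip
\begin{tabular}{|p{2.7cm}|p{5cm}|p{3cm}|}
\hline
Step & Earlier proofs \cite{Lev,GL,GLs,KL} & This paper\\
\hline
Values are $m$-th powers of ideals & Weil's Decomposition Theorem, integral models, or the Chevalley--Weil theorem & Two generators of an ideal (Lemma~\ref{ideal})\\
\hline
Values are not $m$-th powers & Quantitative Hilbert irreducibility for a cover of $C$ & The binomial series (Lemma~\ref{power})\\
\hline
Many of the fields are distinct & Dvornicich--Zannier \cite{DZ} or Stewart--Top \cite{ST} & $p$ divides $d_k$\\
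\hline
\end{tabular}
\end{table}

Several of the devices used below have precedents. Levin already places the bad primes in the denominator of $x_0$ \cite{Lev}. Lemma~\ref{power} is a $p$-adic instance of Runge's method \cite{Run}, and the principle that one dominant prime forces irreducibility is due to Sprind\v{z}uk \cite{Spr} (see also Bombieri \cite{Bom}). Levin related finiteness theorems for integral points to class groups in \cite{Lev07} and \cite[\S3]{LevR}; the latter applies the Bombieri--Sprind\v{z}uk theorem to a cover, for prime $m$ and with a loss in the rank. Fields are told apart by large ramified primes in \cite{DZ,ST}. What appears to be new is the choice of $x_0$, which makes one prime serve both purposes while keeping the discriminant small enough.

There is also a direct approach through binary quadratic forms, due to Soleng and to Gillibert (see \cite{Gil}). It requires control of the square factors of the values of $f$, which we do not need.

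\section{Hilbert's Irreducibility Theorem}

The following result is used only for Theorem~\ref{main}. It is the same input as in \cite{Lev,GL}; see Cohen \cite{Coh} and Serre \cite[Chs.~9, 13]{Ser}. Varieties are geometrically integral, and generically finite maps are dominant. For $\bi\in\Z^l$ put $H(\bi)=\max_j|i_j|$. We say that a statement holds for \emph{almost all} $\bi$ if the number of exceptions with $H(\bi)<N$ is $O(N^{l-\frac12}\log N)$ when $l>1$, and $O(\sqrt N)$ when $l=1$.

\begin{theorem}[Hilbert Irreducibility Theorem]
\label{HIT}
Let $Y$ be an $l$-dimensional variety over a number field $L$, and let $\psi:Y\to\mathbb{A}^l$ be a generically finite morphism. For almost all $\bi\in\Z^l$, every point $Q\in\psi^{-1}(\bi)$ satisfies $[L(Q):L]=\deg\psi$.
\end{theorem}

\section{Theorems and Proofs}

For a finite set $S$ of places of $\Q$, let $S_{\rm fin}$ be its set of primes, let $\Z_S$ be $\Z$ with these primes inverted, and let $\co_{k,S}$ be the integral closure of $\Z_S$ in a number field $k$. We write $\rk$ for the free rank of an abelian group.

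\begin{theorem}[Levin]
\label{main}
Let $V/\Q$ be an $l$-dimensional variety and $\phi:V\to\mathbb{A}^l$ a generically finite rational map of degree $n>1$. Let $m>1$, and suppose that $f_1,\ldots,f_r\in\Q(V)$ satisfy
\begin{equation}
\label{kummer}
\left[\Qbar(V)\left(\sqrt[m]{f_1},\ldots,\sqrt[m]{f_r}\right):\Qbar(V)\right]=m^r.
\end{equation}
Let ${\bf I}\subset\Z^l\cap\phi(V)$, and choose $P_\bi\in\phi^{-1}(\bi)$ for each $\bi\in{\bf I}$. Suppose that $S$ is a finite set of places of $\Q$ such that every $f_j(P_\bi)$ generates the $m$-th power of a fractional ideal of $\co_{\Q(P_\bi),S}$. Then for almost all $\bi\in{\bf I}$, the field $k=\Q(P_\bi)$ has degree $n$ and
\begin{equation}
\label{bound}
\rk_m\Cl(k)\geq r+\#S_{\rm fin}-\rk\co_{k,S}^*.
\end{equation}
\end{theorem}

Both theorems rest on the following criterion.

\begin{lemma}
\label{rank}
Let $k$ be a number field, and let $W$ be the group of units of $\co_{k,S}$ having a positive power in $\Q$. Let $\alpha_1,\ldots,\alpha_r\in k^*$ satisfy $\alpha_j\co_{k,S}=\mathfrak{a}_j^m$ for fractional ideals $\mathfrak{a}_j$. Suppose that $\prod\alpha_j^{e_j}\in W(k^*)^m$ only when $m$ divides every $e_j$. Then \eqref{bound} holds.
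\end{lemma}

\begin{proof}
Since $W/\Z_S^*$ is the torsion subgroup of $\co_{k,S}^*/\Z_S^*$, the group $\co_{k,S}^*/W$ is free of rank $\rho=\rk\co_{k,S}^*-\#S_{\rm fin}$. We may assume $r>\rho$. The map $\Z^r\to\Cl(\co_{k,S})$ given by the classes of the $\mathfrak{a}_j$ kills $m\Z^r$. After a change of basis of $\Z^r$, which preserves the hypotheses, its kernel is $d_1\Z\oplus\cdots\oplus d_r\Z$ with $d_1\mid\cdots\mid d_r\mid m$.

Put $d=d_{\rho+1}$. For $j\leq\rho+1$ the ideal $\mathfrak{a}_j^d$ has a generator $\beta_j$, and $\epsilon_j=\alpha_j^d/\beta_j^m$ is a unit. These $\rho+1$ units satisfy a relation $\prod\epsilon_j^{c_j}\in W$ with $\gcd(c_1,\ldots,c_{\rho+1})=1$. By hypothesis $m$ divides every $dc_j$, so $d=m$. Hence $\Cl(\co_{k,S})$ contains $(\Z/m\Z)^{r-\rho}$. So does $\Cl(k)$, because every quotient of a finite abelian group is isomorphic to a subgroup of it.
\end{proof}

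\begin{proof}[Proof of Theorem \ref{main}]
Discarding the $O(N^{l-1})$ points $\bi$ on a hypersurface, we may shrink $V$ so that $\phi$ is a morphism and the $f_j$ are regular and nowhere zero. By \eqref{kummer}, the equations $w_j^m=f_j$ define a variety $Y\subset V\times\mathbb{A}^r$, of degree $nm^r$ over $\mathbb{A}^l$. Let $L$ be the number field generated by all $m$-th roots of all elements of $\Z_S^*$.

Put $\alpha_j=f_j(P_\bi)$. Apply Theorem~\ref{HIT} to $V$ over $\Q$ and to $Y$ over $L$. For almost all $\bi$ we get $[k:\Q]=n$ and
\begin{equation*}
\left[kL\left(\sqrt[m]{\alpha_1},\ldots,\sqrt[m]{\alpha_r}\right):L\right]=nm^r.
\end{equation*}
Therefore $k\cap L=\Q$, and the monomials $\prod(\sqrt[m]{\alpha_j})^{e_j}$, $0\leq e_j<m$, are linearly independent over $kL$. As $L$ contains the $m$-th roots of unity, $\prod\alpha_j^{e_j}$ is an $m$-th power in $kL$ only when $m$ divides every $e_j$.

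If $w\in W$ and $w^m\in\Z_S^*$, then $w\in k\cap L=\Q$. So the finite group $W/\Z_S^*$ has order prime to $m$, and $W=\Z_S^*W^m$ consists of $m$-th powers in $kL$. Lemma~\ref{rank} now gives \eqref{bound}.
\end{proof}

We turn to hyperelliptic curves. Of the results above, we use only Lemma~\ref{rank}.

\begin{proof}[Proof of Theorem \ref{hyp}]
Sending the Weierstrass point to infinity and rescaling, write $C$ as $y^2=f(x)$ with $f\in\Z[x]$ monic and squarefree of degree $2g+1$. The coordinate ring $A=\Q[x,y]$ of this affine curve is a Dedekind domain. Since the single point at infinity is rational, $\Jac(C)(\Q)=\Pic^0(C)\cong\Cl(A)$. Choose ideals $I_1,\ldots,I_r\subset A$ whose classes form a basis of a subgroup $(\Z/m\Z)^r$, and write $I_j^m=(h_j)$. By unique factorization of ideals, $\prod h_j^{e_j}$ is an $m$-th power in $\Q(C)$ only when $m$ divides every $e_j$.

The monomials $x^i$ and $x^iy$ form a basis of $A$, and their pole orders at infinity, $2i$ and $2i+2g+1$, are all distinct. The pole order of $h_j$ is $m\dim_\Q A/I_j$. Replacing $I_j$ by $yI_j$ if necessary, we make this dimension even, say $2n_j$. After scaling $h_j$,
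\begin{equation}
\label{lead}
h_j=x^{mn_j}+(\text{terms of smaller pole order}).
\end{equation}
Choose two generators $u_j,v_j$ of $I_j$. Then
\begin{equation}
\label{gens}
(u_j^m,v_j^m)=(h_j).
\end{equation}
Fix a positive multiple $M$ of $2m$, and put $R=\Z[1/M]$. Taking $M$ sufficiently divisible, we may assume that $Mh_j\in\Z[x,y]$, that $u_j,v_j\in R[x,y]$, and that \eqref{gens} holds in the subring $R[x,y]$ of $A$.

Fix $T$ greater than the absolute value of every real root of $f$. Call a point $P=(x_0,y_0)$ of $C$ \emph{admissible} if
\begin{equation*}
x_0=\frac{a}{M^3p},\qquad (a,Mp)=1,\qquad |x_0|\leq T+1,
\end{equation*}
where $a\in\Z$ and $p\nmid M$ is a prime with $p\equiv-1\pmod{2m}$. For such a point, $\ord_pf(x_0)=-(2g+1)$ is odd. Thus $k=\Q(y_0)$ is a quadratic field and $p\mid d_k$.

\begin{lemma}
\label{ideal}
If $P$ is admissible, then each $h_j(P)$ is nonzero and generates the $m$-th power of a fractional ideal of $\co_k$.
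\end{lemma}

\begin{proof}
Let $\ord$ be the valuation at a prime $\mathfrak{q}$ of $k$. If $\mathfrak{q}\mid Mp$, put $\nu=\frac12\ord(M^3p)>\ord M$. Then $\ord x_0=-2\nu$ and $\ord y_0=-(2g+1)\nu$, so a monomial of pole order $i$ has valuation $-i\nu$ at $P$. The coefficients of $h_j$ have valuation greater than $-\nu$. Hence the first term of \eqref{lead} dominates, and $\ord h_j(P)=mn_j\ord x_0$. In particular $h_j(P)\neq0$. If $\mathfrak{q}\nmid Mp$, then $x_0$ and $y_0$ are integral at $\mathfrak{q}$, and \eqref{gens} gives $\ord h_j(P)=m\min\{\ord u_j(P),\ord v_j(P)\}$.
\end{proof}

\begin{lemma}
\label{power}
Let $h=\prod h_j^{e_j}$, where $0\leq e_j<m$ and the $e_j$ are not all zero. If $P$ is admissible and $p$ is sufficiently large, then neither of $\pm h(P)$ is an $m$-th power in $k$.
\end{lemma}

\begin{proof}
As $2m$ is invertible in $R$, the binomial series provides square roots and $m$-th roots in $1+zR[[z]]$. Embed $\Q(C)$ in $\Q((z))$ by
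\begin{equation*}
x=z^{-2},\qquad y=z^{-2g-1}\left(z^{4g+2}f(z^{-2})\right)^{1/2}.
\end{equation*}
Note that $y$ is odd in $z$. By \eqref{lead}, $h=\eta^m$ for a series $\eta\in z^{-2t}(1+zR[[z]])$, where $t=\sum e_jn_j$. Consider
\begin{equation*}
F_1=\eta(z)+\eta(-z),\qquad F_2=\eta(z)\eta(-z).
\end{equation*}
These are even in $z$, so they are Laurent series in $1/x$ over $R$.

They are not both polynomials in $x$. Otherwise $\eta$ would have degree at most two over $\Q(x)$. If $h\notin\Q(x)$, this forces $\Q(x,\eta)=\Q(x,h)=\Q(C)$. If $h\in\Q(x)$, then $\eta$ is even and equals $F_1/2$. In both cases $h$ would be an $m$-th power in $\Q(C)$, which it is not. So one of $F_1,F_2$ has the form
\begin{equation}
\label{tail}
F=G(x)+\gamma_sx^{-s}+\gamma_{s+1}x^{-s-1}+\cdots,
\end{equation}
with $G\in R[x]$, $\gamma_i\in R$, $s\geq1$, and $\gamma_s\neq0$.

Now suppose that $\beta^m=\pm h(P)$ with $\beta\in k$. Let $K=\Q_p(z_0)$, where $z_0^2=1/x_0$. This is a ramified quadratic extension of $\Q_p$ with uniformizer $z_0$, so every Laurent series over $R$ converges at $z_0$. Embed $k$ in $K$ by sending $y_0$ to the value of the series $y$. The automorphism $z_0\mapsto-z_0$ of $K$ then induces the conjugation of $k$. The quotient $\beta/\eta(z_0)$ is a $2m$-th root of unity in $K$. These roots of unity inject into $\mathbb{F}_p^*$, and $(2m,p-1)=2$, so the quotient is $\pm1$. Changing the sign of $\beta$ if needed, we have $\beta=\eta(z_0)$. Thus $F(x_0)$ is the trace or the norm of $\beta$, and
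\begin{equation*}
\delta=F(x_0)-G(x_0)
\end{equation*}
is a rational number.

Since $x_0$ is bounded, so are $|y_0|$ and the absolute values of the conjugates of $\beta$. Hence $\delta=O(1)$. Since $M^3x_0\in\Z[1/p]$, the numbers $y_0$, $h(P)$, and $\beta$ become integral over $\Z[1/p]$ when multiplied by a fixed power of $M$. Hence $B\delta\in\Z[1/p]$ for a power $B$ of $M$ independent of $P$. Finally, if $p$ does not divide the numerator of $\gamma_s$, then \eqref{tail} gives $\ord_p\delta=s\geq1$. So $B\delta$ is a bounded nonzero integer divisible by $p$, which is impossible for large $p$.
\end{proof}

Let $P$ be admissible with $p$ large. Since $p\mid d_k$ and $p>3$, the only roots of unity in $k$ are $\pm1$. The last two lemmas therefore verify the hypotheses of Lemma~\ref{rank}, with $S=\{\infty\}$, $W=\{\pm1\}$, and $\alpha_j=h_j(P)$. We conclude that
\begin{equation}
\label{quad}
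\rk_m\Cl(k)\geq
\begin{cases}
r&\text{if }f(x_0)<0,\\
r-1&\text{if }f(x_0)>0.
\end{cases}
\end{equation}

It remains to count. Being squarefree of odd degree, $f$ changes sign at a real root $\theta$. Choose the side of $\theta$ on which $f$ has the desired sign. For a large prime $p\equiv-1\pmod{2m}$, consider the two integers congruent to $1$ modulo $M$ that are nearest to $M^3p\theta$ and strictly on that side. One of them, $a$, is prime to $p$. It gives an admissible point with $0<|x_0-\theta|\leq1/p$, so $f(x_0)$ has the desired sign and is $O(1/p)$. The field $k$ is generated by the square root of the integer $(M^3p)^{2g+2}f(x_0)$. Hence $|d_k|\leq cp^{2g+1}$ for a constant $c$.

Put $N=(X/c)^{\frac{1}{2g+1}}$. By the prime number theorem for arithmetic progressions, there are $\gg N/\log N$ primes $p\equiv-1\pmod{2m}$ with $N/2<p<N$. Each yields a field satisfying \eqref{quad}, with $p\mid d_k$ and $|d_k|<X$. For large $X$ we have $(N/2)^{2g+2}>X$, so no field arises from more than $2g+1$ of these primes. This gives $\gg X^{\frac{1}{2g+1}}/\log X$ fields of each signature.
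\end{proof}

\section{An Application}
\label{apps}

Inequality \eqref{quad} holds for every admissible point with $p$ large. We may therefore use the numerator $a$ to prescribe a second ramified prime, in the spirit of \cite{ST}. This recovers \cite[Th.~1.3]{KL}.

\begin{corollary}[Kulkarni, Levin]
In Theorem~\ref{hyp}, both lower bounds may be replaced by $\gg X^{\frac{1}{g+1}}/(\log X)^2$.
\end{corollary}

\begin{proof}
Let $N$ be large, and take a prime $p\equiv-1\pmod{2m}$ in $(N/2,N)$. By the prime ideal theorem, $\Q(\theta)$ has $\gg N/\log N$ primes of degree one with norm in $(N,2N)$. So there are $\gg N/\log N$ rational primes $q$ in this interval modulo which $f$ has a simple root $b$.

For each pair $(p,q)$, consider the integers $a$ with $a\equiv1\pmod M$ and $a\equiv M^3pb\pmod q$. Take the three nearest above $M^3pT$ for real fields, or the three nearest below $-M^3pT$ for imaginary fields. For each of them, $x_0=a/(M^3p)$ satisfies $T<|x_0|<T+12/M^2<T+1$, so $f(x_0)$ has the desired sign. At most one of the three is divisible by $p$. By Hensel's lemma, at most one has $\ord_qf(x_0)\geq2$. Thus one of them gives an admissible point with $\ord_qf(x_0)=1$.

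The resulting field satisfies \eqref{quad}, $pq\mid d_k$, and $|d_k|\ll N^{2g+2}$. Hence each field arises from $O(1)$ of the $\gg N^2/(\log N)^2$ pairs. Taking $N$ to be a small constant multiple of $X^{\frac{1}{2g+2}}$ finishes the proof.
\end{proof}

\end{document}
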